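\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PS}{\mathcal{P}_{\Sigma}}
\newcommand{\PSI}{\mathcal{P}_{\Sigma,\infty}}
\newcommand{\PF}{\mathcal{P}_{\mathrm{frag}}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\hat f}

\begin{document}

\title{\bf Empirical risk minimization cannot match plug-in classifiers under the margin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
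\maketitle

\begin{abstract}
Audibert and Tsybakov showed that plug-in classifiers can converge faster than $n^{-1}$ under the margin assumption, and asked whether empirical risk minimization (ERM) can do the same. We prove lower bounds that hold for every minimizer of the penalized number of errors, whatever the class of rules and the data-independent penalty. On the H\"older classes of Audibert and Tsybakov, non-randomized ERM is never faster than $n^{-1}$ once the H\"older constant is large enough. In the basic case of a regression function of smoothness $\beta>2$ that crosses the level $1/2$ transversally, every ERM rule and every Gibbs classifier is slower than a plug-in rule by a power of $n$, in every dimension. For boundary fragments we find the best rate of ERM up to a logarithmic factor. It is faster than the classical rate and is attained by a rule that interpolates the data. In a one-parameter logistic model this rate is $n^{-4/5}$.
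\end{abstract}

\noindent{\bf Short title.} Limits of Empirical Risk Minimization

\section{Introduction}

We observe a sample $S$ of $n$ independent copies of a pair $(X,Y)$ with distribution $P$ on $\mathcal Z=\R^d\times\{0,1\}$. Write $P_X$ for the law of $X$ and $\eta(x)=P(Y=1\mid X=x)$ for the regression function. A decision rule is a Borel map $f:\R^d\to\{0,1\}$. Its probability of error $R_P(f)$ is smallest for $f^*=\one_{\{\eta\ge1/2\}}$, and its excess risk is
$$
\cE_P(f)=R_P(f)-R_P(f^*)=\int|2\eta-1|\,\one_{\{f\ne f^*\}}\,dP_X .
$$
There are two standard ways to learn a rule. A {\it plug-in} classifier estimates $\eta$ and compares the estimate with $1/2$. {\it Empirical risk minimization} (ERM) minimizes the number of errors on the sample over a class of rules, possibly with a penalty. The usual argument for ERM is that it avoids the harder problem of estimating $\eta$ [Vapnik (1998)]. The two methods are commonly compared under the margin assumption.

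\medskip
{\bf Assumption (MA).} {\it For some $C_0>0$ and $\alpha\ge0$,
$$P_X\big(0<|\eta(X)-1/2|\le t\big)\le C_0t^\alpha\qquad\text{for all } t>0.$$}

Suppose that the set $\{f^*=1\}$ lies in a class whose $\ve$-entropy, for the measure of the symmetric difference, is of order $\ve^{-\rho}$. The classical rate of ERM under (MA) is then
\begin{equation}\label{mt}
n^{-\frac{1+\alpha}{2+\alpha+\alpha\rho}}
\end{equation}
[Mammen and Tsybakov (1999), Tsybakov (2004)]. Audibert and Tsybakov (2005) considered instead a class $\PS$ of distributions for which $\eta$ has H\"older smoothness $\beta$ and the density of $X$ is bounded above and below on its support. On $\PS$ they obtained, for a plug-in classifier, the rate
\begin{equation}\label{at}
n^{-\frac{\beta(1+\alpha)}{2\beta+d}} .
\end{equation}
It is {\it super-fast}, that is, faster than $n^{-1}$, when $(\alpha-1)\beta>d$. This refuted the belief that plug-in rules are inferior to ERM. They left open whether ERM can attain super-fast rates.

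Behind this lies a more basic question: can ERM be made as good as a plug-in rule {\it on the same set of distributions}? A minimax lower bound cannot answer it, since it applies to both methods. Nor can the analysis of one particular ERM rule, since the class and the penalty are at the statistician's disposal. They may depend on $n$ and may be designed with full knowledge of the model. We shall see that this freedom does lead to rates better than (\ref{mt}).

We show that the answer is nevertheless negative. For $\beta>1$ and $1\le\alpha\le d$, set
\begin{equation}\label{psi}
\psi_n(s)=n^{-\frac{1+\alpha}{2+(d-\alpha)/\beta+\alpha/s}},\qquad s\ge1 .
\end{equation}
Then $\psi_n(\beta)$ is the plug-in rate (\ref{at}), and $\psi_n(1)$ is the rate (\ref{mt}) with $\rho=(d-\alpha)/(\alpha\beta)$. One can read $s$ as the amount of smoothness that a method exploits across the decision boundary. Our results are the following.

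\begin{itemize}
\item No ERM rule, randomized or not, is faster on $\PS$ than $\psi_n(1+1/\alpha)$. This rate is never super-fast, and it is polynomially slower than (\ref{at}) whenever $\beta>1+1/\alpha$. If $\alpha<d$, an arbitrary data-driven choice among $\exp(n^\gamma)$ ERM rules does not help, for some $\gamma>0$ (Theorem \ref{th:holder}).
\item For all $\alpha,\beta,d$ and a large enough H\"older constant, every non-randomized ERM rule has maximal risk at least $1/(4n)$. Under a hard margin, where plug-in rules converge exponentially fast, every ERM rule has maximal risk at least of order $n^{-2}$ (Theorem \ref{th:hard}).
\item For boundary fragments, where $\eta$ crosses $1/2$ transversally and $\alpha=1$, the best rate of ERM is $\psi_n(\beta\wedge2)$ up to a logarithmic factor (Theorem \ref{th:upper}).
\end{itemize}

For $\alpha=1$ the comparison is as follows.
\begin{center}
\begin{tabular}{l|c|c}
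 & boundary fragments, $\beta\ge2$ & logistic model\\ \hline
plug-in rule & $n^{-2\beta/(2\beta+d)}$ & $n^{-1}$\\
best ERM rule & $n^{-4\beta/(5\beta+2d-2)}$ & $n^{-4/5}$\\
classical rate of ERM & $n^{-2\beta/(3\beta+d-1)}$ & $n^{-2/3}$
\end{tabular}
\end{center}

The lower bounds rest on a simple observation. An ERM rule does not change when we add points that it classifies correctly. It can therefore sense how many points carry the locally more frequent label only by misclassifying some of them, and this costs risk. By reweighting $P_X$ slightly, we put into such points all the information on $\eta$ that is located away from the boundary. This gives a general lower bound (Theorem \ref{th:general}) that involves no smoothness assumption.

Earlier negative results on ERM are of a different kind. Kim and Pollard (1990) found the cube-root behaviour of ERM over half-spaces, which Horowitz (1992) improved by smoothing the loss. Birg\'e and Massart (1993) and Lecu\'e (2007) proved suboptimality of minimization over prescribed classes. Daniely and Shalev-Shwartz (2014) and Alon, Hanneke, Holzman and Moran (2021) constructed noise-free problems, with many labels or with partial concepts, on which ERM fails. Closest to our question is the work of Hu, Kallus and Mao (2022). They show that the rate $n^{-(1+\alpha)/(2+\alpha)}$ cannot be improved if one knows only that the optimal rule lies in a given class, whereas plug-in rules are faster under a model for the regression function. Their lower bound is a minimax bound over the larger family of distributions, so it does not exclude an ERM rule tailored to the smaller one. Tepakbong, Zhou and Zhou (2026) obtain super-fast rates by minimizing the empirical {\it square} loss. In the present terminology such procedures are plug-in rules.

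Insensitivity to correctly classified points is related to the stability of compression schemes [Bousquet, Hanneke, Moran and Zhivotovskiy (2020)] and to the robustness of ERM against an adversary who inserts correct examples [Larsen, Pabbaraju and Shetty (2026)]. In a noise-free setting, Johny (2026) turned robustness of this type into a lower bound, larger than the optimal rate by a logarithmic factor, for a family of learners. The sources of the ideas used in our upper bound are given in Section \ref{sec:upper}.

\section{Notation and definitions}

The letters $c,C$ denote positive constants that may change from one occurrence to the next. They depend only on the parameters of the class of distributions, and never on $n$ or on the classifier. We write $a\asymp b$ if $cb\le a\le Cb$, and $x=(x',x_d)$ with $x'\in\R^{d-1}$. For a multi-index $\gamma$ we put $|\gamma|=\sum_i\gamma_i$ and $u^\gamma=\prod_iu_i^{\gamma_i}$.

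Let $l$ be the largest integer strictly less than $\beta$. The H\"older class $\Sigma(\beta,L)$ consists of the $l$ times continuously differentiable functions $g$ on $\R^d$ such that $|g(z)-g_x(z)|\le L\|z-x\|^\beta$ for all $x,z$, where $g_x$ is the Taylor polynomial of degree $l$ at $x$. A set $A$ is $(c_0,r_0)$-regular if it fills at least a fraction $c_0$ of the volume of every ball with centre in $A$ and radius at most $r_0$.

\begin{defn}
The class $\PS$ consists of all $P$ such that (MA) holds, $\eta\in\Sigma(\beta,L)$, and $P_X$ has a density with values in $[\mu_{\min},\mu_{\max}]$ on its support, which is a $(c_0,r_0)$-regular subset of a fixed compact set $\mathcal C$. The class $\PSI$ is obtained by replacing (MA) with the hard margin condition $P_X(0<|\eta-1/2|\le t_0)=0$, where $0<t_0<1/2$.
\end{defn}

These are the classes of Audibert and Tsybakov (2005). By their Theorem 3.3 and Proposition 3.7, locally polynomial plug-in rules have expected excess risk at most a constant times (\ref{at}) on $\PS$, and at most $Ce^{-cn}$ on $\PSI$. We assume throughout that $\mathcal C\supset[-3,3]^d$, that $c_0,r_0,\mu_{\min}$ are small enough, and that $C_0,\mu_{\max}$ are large enough, in terms of $\alpha$ and $d$ only.

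We also use a version of the boundary fragments of Korostelev and Tsybakov (1993). Let $\cD=[0,1]^{d-1}\times[-1/2,1/2]$.

\begin{defn}
For $\beta>1$, the class $\PF$ consists of all $P$ such that $P_X$ is supported on $\cD$ with density in $[1/2,2]$, $\eta\in\Sigma(\beta,L)$, and on $\cD$
$$\partial\eta/\partial x_d\ge1/5,\qquad \eta(x',-1/4)\le1/2\le\eta(x',1/4).$$
\end{defn}

Note that $\PF\subset\PS$ with $\alpha=1$.

We now define the procedures under study. For a finite multiset $S$ of points of $\mathcal Z$, let $N_S(f)$ be the number of $(x,y)\in S$ with $f(x)\ne y$.

\begin{defn}
An {\bf ERM rule} is given by a set $\cF$ of decision rules, a function $\pen:\cF\to\R$ and a well-ordering of $\cF$, such that $J_S=N_S+\pen$ attains its minimum on $\cF$ for every $S$. Its output $\hf_S$ is the first minimizer. These three objects may depend on $n$ and on the class of distributions. They may also be random and independent of the sample, in which case the rule is called {\bf randomized}.
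\end{defn}

Nothing is assumed about the size of $\cF$ or the form of the penalty. We assume only that the events considered below are measurable. Some convention on ties is necessary, since every classifier minimizes the empirical risk over all rules once it is modified at the (distinct) sample points. A risk bound valid for all minimizers is valid in particular for $\hf_S$.

The definition covers ERM over sieves and nets, structural risk minimization, and penalties such as that of Tsybakov and van de Geer (2005). It also covers the Gibbs classifier, which is drawn from the law proportional to $e^{-\lambda N_S(f)}\Pi(df)$, for every prior $\Pi$ and every $\lambda>0$. Indeed, let $f_1,f_2,\dots$ be independent with law $\Pi$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent unit Poisson process. The minimizer of $N_S(f_k)+\lambda^{-1}\log\Gamma_k$ has the Gibbs law [Maddison, Tarlow and Minka (2014)].

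To treat approximate minimizers as well, put $\cM_0(S)=\{\hf_S\}$ and
$$\cM_\tau(S)=\{f\in\cF:\ J_S(f)\le J_S(\hf_S)+n\tau\},\qquad\tau>0 .$$
Here $n$ is the nominal sample size, even when $S$ has another cardinality.

\begin{lem}\label{lem:ex}
Let $S=S_0\cup T$ and $S'=S_0\cup T'$ as multisets, and let $\Delta=N_{T'}(\hf_S)+N_T(\hf_{S'})$. If $\Delta\le n\tau$ for some $\tau\ge0$, then $\hf_{S'}\in\cM_\tau(S)$.
\end{lem}

\begin{proof}
We have
$$J_S(\hf_{S'})\le J_{S'}(\hf_{S'})+N_T(\hf_{S'})\le J_{S'}(\hf_S)+N_T(\hf_{S'})\le J_S(\hf_S)+\Delta .$$
This settles the case $\tau>0$. If $\Delta=0$, this inequality and its symmetric version show that each of $\hf_S,\hf_{S'}$ minimizes both criteria. Neither can then strictly precede the other, so they coincide.
\end{proof}

\section{Lower bounds for all ERM rules}

We begin with a general result. Let $\nu$ be a probability measure on $\R^d$, let $0<2t\le w\le1/4$, and let $g_0,g_1,\dots,g_M$ be Borel functions such that
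\begin{equation}\label{setup}
|g_0|\le1/2,\qquad|g_k-g_0|\le t\qquad\nu\text{-almost everywhere}.
\end{equation}
Define the band $B=\{|g_0|\le w\}$ and the weights
$$\mu_k=1\ \text{ on }B,\qquad\mu_k=\frac{1-|g_0|}{1-|g_k|}\ \text{ outside }B,\qquad Z_k=\int\mu_k\,d\nu .$$
Let $P_k$ be the distribution with marginal $Z_k^{-1}\mu_k\,d\nu$ and regression function $(1+g_k)/2$. Since $|g_k|\le5/8$, we have $|\mu_k-1|\le3t\le3/8$. In particular the marginal has density $1+O(t)$ with respect to $\nu$. For $\ve>0$ put
$$\cG_k=\{f:\ \cE_{P_k}(f)\le\ve\},\qquad v=\max_k\int_B(g_k-g_0)^2d\nu .$$

\begin{thm}\label{th:general}
Let $H>0$ and $\tau\ge0$. Suppose that no decision rule belongs to more than $Me^{-H}$ of the sets $\cG_1,\dots,\cG_M$, and that
\begin{equation}\label{cond}
nv\le\frac{H}{1000},\qquad\frac{nt\ve}{w}\le\frac{\max(H,n\tau)}{1000}.
\end{equation}
For an arbitrary ERM rule let $\pi=M^{-1}\sum_{k=1}^MP_k^{\otimes n}\big(\cM_\tau(S)\subset\cG_k\big)$. Then
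\begin{enumerate}
\item[(i)] $\pi\le40\,n\,e^{-H/4}$;
\item[(ii)] if $M=2$, $H=\log2$ and $Z_1=Z_2$, then $\pi\le2/3$.
\end{enumerate}
\end{thm}

The usual Fano method requires the first condition in (\ref{cond}) with the integral taken over the whole space. For ERM rules only the band counts, provided that the second condition holds.

\begin{proof}
By conditioning, we may assume that the rule is not randomized. Put $p_k(x,y)=\mu_k(x)\{1+(2y-1)g_k(x)\}/2$. Then $P_k$ has density $p_k/Z_k$ with respect to the product of $\nu$ and the counting measure. Let $y_0=\one_{\{g_0>0\}}$. Outside $B$ each $g_k$ has the sign of $g_0$, and the weights were chosen so that
\begin{equation}\label{hide}
p_k(x,1-y_0(x))=\frac{1-|g_0(x)|}2,\qquad|p_k(x,y_0(x))-p_j(x,y_0(x))|\le6t
\end{equation}
for $x\notin B$ and all $j,k$. Moreover $|g_k|\ge w/2$ outside $B$, and $\mu_k/Z_k\ge5/11$. Hence
\begin{equation}\label{few}
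\nu\big(x\notin B:\ f(x)\ne y_0(x)\big)\le5\ve/w\qquad\text{for }f\in\cG_k .
\end{equation}

(i) Fix $\Lambda\in(0,8n]$. Under $\PP_k$, let $S$ be a Poisson process with intensity $\Lambda p_k$. Let $T'$ be an independent Poisson process on $\{(x,y_0(x)):x\notin B\}$ with intensity $\Lambda(\max_jp_j-p_k)$, and put $S'=S\cup T'$. Let $\Omega_k$ be the event $\{\cM_\tau(S)\subset\cG_k\}$.

Given $S$ in $\Omega_k$, the variable $N_{T'}(\hf_S)$ is Poisson. By (\ref{hide}) and (\ref{few}) its mean is at most $240\,nt\ve/w\le0.24\max(H,n\tau)$. If $H\ge n\tau$, it vanishes with probability at least $e^{-0.24H}$. Otherwise it is at most $n\tau$ with probability at least $1/2$. In both cases Lemma \ref{lem:ex} gives
$$\PP_k(\Omega_k)\le2e^{0.24H}\,\PP_k(\hf_{S'}\in\cG_k).$$

Outside $B\times\{0,1\}$ the intensity of $S'$ does not depend on $k$. Let $\PP_0$ be the law of the Poisson process with this intensity there, and with intensity $\Lambda p_0$ on $B\times\{0,1\}$. The likelihood ratio $L_k$ of $S'$ with respect to $\PP_0$ satisfies
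$$\E_0L_k^2=\exp\Big(\Lambda\int_B\frac{(g_k-g_0)^2}{1-g_0^2}\,d\nu\Big)\le e^{9nv}.$$
By the Cauchy--Schwarz inequality,
$$\frac1M\sum_k\PP_k(\hf_{S'}\in\cG_k)\le e^{9nv/2}\Big(\E_0\frac1M\sum_k\one_{\{\hf_{S'}\in\cG_k\}}\Big)^{1/2}\le e^{9nv/2-H/2}.$$
Therefore $M^{-1}\sum_k\PP_k(\Omega_k)\le2e^{-H/4}$ for every $\Lambda$.

Now take $\Lambda$ uniform on $(0,8n]$. Given $|S|=n$, the process $S$ is a sample from $P_k$. If $\Gamma$ has the gamma law with parameter $n+1$, then by Markov's inequality
$$\PP_k(|S|=n)=\frac{\PP(\Gamma\le8nZ_k)}{8nZ_k}\ge\frac1{11n}\Big(1-\frac{n+1}{5n}\Big)\ge\frac1{20n}.$$
This proves (i).

(ii) Let $Q$ be equal to $P_1$ on $B\times\{0,1\}$ and to $P_2$ elsewhere. It is a probability measure because $Z_1=Z_2$. We have
$$\chi^2(Q,P_2)=\frac1{Z_2}\int_B\frac{(g_1-g_2)^2}{1-g_2^2}\,d\nu\le8v .$$
So the total variation distance between $Q^{\otimes n}$ and $P_2^{\otimes n}$ is at most $\frac12(e^{8nv}-1)^{1/2}\le0.05$.

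Let $\delta$ be the total variation distance between $P_1$ and $Q$. Couple $S\sim P_1^{\otimes n}$ and $S'\sim Q^{\otimes n}$ point by point. With probability $1-\delta$ the two points are equal. Otherwise they are independent with laws $(P_1-Q)_+/\delta$ and $(Q-P_1)_+/\delta$, and are put in $T$ and $T'$ respectively. By (\ref{hide}), the measure $|P_1-Q|$ is carried by $\{(x,y_0(x)):x\notin B\}$ and has density at most $10t$.

Let $\Omega=\{\cM_\tau(S)\subset\cG_1,\ \cM_\tau(S')\subset\cG_2\}$. Condition on the indices of the uncoupled points and on one of the two samples. Then (\ref{few}) gives, for the quantity $\Delta$ of Lemma \ref{lem:ex},
$$\E(\Delta\one_\Omega)\le2n\cdot10t\cdot5\ve/w\le0.1\max(1,n\tau).$$
The sets $\cG_1,\cG_2$ are disjoint. On $\Omega$, Lemma \ref{lem:ex} thus forces the integer $\Delta$ to exceed $n\tau$. Hence $\PP(\Omega)\le0.1$, and $2\pi\le1+0.1+0.05$.
\end{proof}

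A first consequence is that the entropy of the decision sets limits ERM, however small the class of regression functions may be.

\begin{cor}
Let $\alpha,\rho,a>0$ and let $\mathcal P$ be a set of distributions. Suppose that for every small $t$ there exist $\nu,g_0,\dots,g_M$ satisfying (\ref{setup}) and the following conditions:
\begin{enumerate}
\item[(a)] $\nu(|g_0|\le w)\le w^\alpha/a$ for $w\ge t$, and $\log M\ge at^{-\alpha\rho}$;
\item[(b)] any two of $g_1,\dots,g_M$ have opposite signs and moduli at least $at$ on a set of $\nu$-measure at least $at^\alpha$;
\item[(c)] $\mathcal P$ contains all distributions with regression function $(1+g_k)/2$, $k\ge1$, whose marginal has a $\nu$-density with values in $[1/2,2]$.
\end{enumerate}
Then, for $n$ large enough, every ERM rule satisfies
$$\sup_{P\in\mathcal P}\E\,\cE_P(\hf_S)\ge c\,n^{-\frac{1+\alpha}{2+\alpha^2/(1+\alpha)+\alpha\rho}} .$$
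\end{cor}

\begin{proof}
Take $\ve=a^2t^{1+\alpha}/5$, so that the sets $\cG_k$ are disjoint. Take $H=\log M$, $\tau=0$ and $w=t^{\alpha/(1+\alpha)}$. Both $v$ and $t\ve/w$ are at most $Ct^2w^\alpha$. Thus (\ref{cond}) holds when $nt^{2+\alpha\rho}w^\alpha$ equals a small constant. The bound in Theorem \ref{th:general}(i) then tends to zero.
\end{proof}

We now state the main result for H\"older classes.

\begin{thm}\label{th:holder}
Let $\beta>1$, $L>0$, $1\le\alpha\le d$ and $s^*=\beta\wedge(1+1/\alpha)$. The following statements hold for $n$ large enough.
\begin{enumerate}
\item[(i)] Every ERM rule satisfies $\ \sup_{P\in\PS}\E\,\cE_P(\hf_S)\ge c\,\psi_n(s^*)$.
\item[(ii)] Let $\alpha<d$. There is $\gamma>0$ such that the same bound holds for every classifier that selects, in any data-dependent way, the output of one of $\exp(n^\gamma)$ ERM rules. Each of these rules may be applied to the whole sample or to a prescribed subsample.
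\item[(iii)] Fix $\theta>0$. There is $c_\theta>0$ with the following property. For every ERM rule and every $0<\ve\le c_\theta\psi_n(1)$ there is $P\in\PS$ under which, with probability at least $1/3$, the set $\cM_{\theta\ve}(S)$ contains a rule with excess risk greater than $\ve$.
\end{enumerate}
For $\alpha=1$ the class $\PS$ can be replaced by $\PF$.
\end{thm}

\begin{proof} See Section \ref{sec:pfholder}. \end{proof}

Since $2+\alpha^2/(1+\alpha)=(1+\alpha)+(1+\alpha)^{-1}$, we always have
$$\psi_n(s^*)\ge n^{-\frac{(1+\alpha)^2}{1+(1+\alpha)^2}} .$$
Thus for $1<\alpha\le d$ and $\beta>d/(\alpha-1)$ the plug-in rule is super-fast, while every ERM rule is polynomially slower than $n^{-1}$.

Part (ii) covers cross-validation among ERM rules, as well as model selection with data-dependent penalties on the models, as in Koltchinskii (2006). Part (iii) explains the role of the classical rate (\ref{mt}). The standard analysis of ERM proves a bound $\ve$ simultaneously for all rules that minimize the criterion up to a small multiple of $\ve$. No such analysis can improve on $\psi_n(1)$, for any class and any penalty.

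The next theorem covers all values of the parameters, including $\alpha>d$ and the hard margin.

\begin{thm}\label{th:hard}
Let $\alpha\ge0$, $\beta>0$, $n\ge4$, and let $L$ be large enough in terms of $\beta$ and $d$. Let $\mathcal P$ be $\PS$ or $\PSI$. Then every ERM rule satisfies
$$\sup_{P\in\mathcal P}\E\,\cE_P(\hf_S)\ge\frac1{64n^2}.$$
If the rule is not randomized, the right-hand side can be replaced by $1/(4n)$.
\end{thm}

\begin{proof} See Section \ref{sec:pfhard}. \end{proof}

On $\PSI$ the gap between plug-in rules and ERM is therefore exponential.

\section{The optimal rate of ERM}\label{sec:upper}

One might expect that the true limit of ERM is the classical rate $\psi_n(1)$, and that Theorem \ref{th:holder}(i) is loose. For boundary fragments this is not the case. In this section $\alpha=1$.

\begin{thm}\label{th:upper}
Let $\beta>1$ and $n\ge2$.
\begin{enumerate}
\item[(i)] There is a randomized ERM rule, with a finite class $\cF$, such that
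$$\sup_{P\in\PF}\E\,\cE_P(\hf_S)\le C\,\psi_{n/\log n}(\beta\wedge2).$$
\item[(ii)] If the penalty may depend on $P_X$, the same holds with $\beta$ in place of $\beta\wedge2$.
\end{enumerate}
\end{thm}

\begin{proof} See Section \ref{sec:pfupper}. \end{proof}

By Theorem \ref{th:holder}, part (i) is optimal among ERM rules up to the logarithmic factor. Part (ii) shows that the lower bound is caused by the unknown marginal distribution.

The class $\cF$ in Theorem \ref{th:upper} consists of all labelings of a fine grid, and the rule returns the first labeling, in a suitable order, that makes no error on the sample. It deliberately assigns the wrong label to a sparse random set. Such a set has to avoid all sample points that carry the more frequent label. How far down the order one must go to find it reveals the number of these points. Counting by optimization in this way is the Gumbel-max identity [see Hazan and Jaakkola (2012)]. Interpolation by a search through random labelings appears in Manoj and Srebro (2023). We use the counts to compute a locally polynomial estimator of $\eta$.

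The gap between ERM and plug-in rules is present already with one unknown parameter in the regression function.

\begin{cor}
Let $\mathcal P$ be the set of distributions for which $X$ has a density with values in $[1/2,2]$ on $[-1/2,1/2]$ and $\eta(x)=\eta_\theta(x)=1/(1+e^{\theta-x})$ for some $|\theta|\le1/4$. A plug-in rule has maximal risk $O(n^{-1})$ on $\mathcal P$. For $n$ large enough,
$$c\,n^{-4/5}\le\inf_{\text{\rm ERM rules}}\ \sup_{P\in\mathcal P}\E\,\cE_P(\hf_S)\le C\,(n/\log n)^{-4/5}.$$
\end{cor}

\begin{proof}
We have $-\partial\eta_\theta/\partial\theta=\partial\eta_\theta/\partial x\ge1/5$. So the minimizer $\hat\theta$ of $|\sum_i(Y_i-\eta_\theta(X_i))|$ over $[-1/4,1/4]$ has mean squared error $O(n^{-1})$, which gives the first claim. The upper bound is Theorem \ref{th:upper} with $d=1$ and $\beta=2$.

For the lower bound let $\nu$ be uniform, $g_0(x)=\tanh(x/2)$, $g_1(x)=g_0(x+t)$, $g_2(x)=g_0(x-t)$ and $w=\sqrt t$. By symmetry $Z_1=Z_2$. The sets $\cG_1,\cG_2$ are disjoint for $\ve=ct^2$, and both $v$ and $t\ve/w$ are at most $Ct^{5/2}$. Apply Theorem \ref{th:general}(ii) with $\tau=0$ and $t$ a small multiple of $n^{-2/5}$.
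\end{proof}

We have proved a matching upper bound only for boundary fragments, and we do not claim that $\psi_n(s^*)$ is attainable by ERM on the whole of $\PS$. The rule of Theorem \ref{th:upper} serves to locate the limit of ERM and is not meant for practical use. Our lower bounds do not concern surrogate losses, averages of classifiers, or penalties that depend on the sample in an unrestricted way.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:holder}}\label{sec:pfholder}

Let $t$ be small, and let $h\asymp t^{1/\beta}$ be such that $t\le c_Lh^\beta$, where $c_L$ is a small constant. We construct a set $A$ and functions $\phi_j(x)=\phi((x-z_j)/h)$, $j=1,\dots,m$, with disjoint supports. Here $m=h^{\alpha-d}$ and the points $z_j$ lie in the hyperplane $x_d=0$. The function $\phi$ is infinitely differentiable, compactly supported and even in $x_d$. It takes values in $[0,1]$ and vanishes for $|x_d|\ge1$. We let $\nu$ be uniform on $A$ and set
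$$g_0(x)=x_d,\qquad g_\sigma=g_0+t\sum_{j=1}^m\sigma_j\phi_j,\qquad\sigma\in\{-1,1\}^m .$$
The derivatives of order $k\le l+1$ of $g_\sigma-g_0$ are bounded by $Cth^{-k}$. Treating increments shorter and longer than $h$ separately, we get $(1+g_\sigma)/2\in\Sigma(\beta,L)$ if $c_L$ is small enough.

The set $A$ will be symmetric under $x_d\mapsto-x_d$ and contained in $\{|x_d|\le1/2\}$. With $D_j=\{x\in A:\ |x_d|\le t/4,\ \phi_j(x)=1\}$, it will satisfy
\begin{equation}\label{geom}
\nu(|x_d|\le u)\le Cu^\alpha\quad\text{for }u\ge t,\qquad\nu(D_j)\ge ct^\alpha/m .
\end{equation}

{\it The case $\alpha=1$.} Take $A=\cD$ and $1/h$ an integer. Let the $z_j$ be the centres of the $h^{1-d}$ cubes of side $h$ that tile $[0,1]^{d-1}\times\{0\}$. Let $\phi(x)=1$ for $\|x\|\le1/4$ and $\phi(x)=0$ for $\|x\|\ge1/3$. Then (\ref{geom}) holds. The marginal density of $P_\sigma$ is $1+O(t)$, and $\partial g_\sigma/\partial x_d=1+O(t/h)$ with $t/h\to0$. Hence $P_\sigma\in\PF\subset\PS$.

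\smallskip
{\it The case $1<\alpha\le d$.} Suppose first that $\alpha<d$, and put $r=2^{-(d-1)/(d-\alpha)}<1/2$. Consider the Cantor subset of $[0,1]$ obtained by keeping, at each step, the two end intervals of relative length $r$. Let $K$ be the product of $d-1$ copies of it, and take $h$ to be a power of $r$. Then $K$ splits into $m=h^{\alpha-d}$ congruent pieces. They lie in cubes of side $h$ at mutual distance at least $(1/r-2)h$, and we let the $z_j$ be the centres of these cubes. Let $\phi$ be equal to $1$ in a neighbourhood of $[-1/2,1/2]^{d-1}\times\{0\}$ and vanish at distance greater than $\min(1,1/r-2)/3$ from this set. If $\alpha=d$, take $K=\{0\}$, $m=1$, $z_1=0$ and the function $\phi$ of the case $\alpha=1$.

In both situations the $u$-neighbourhood of $K$ in $\R^{d-1}$ has volume $\asymp u^{\alpha-d}u^{d-1}=u^{\alpha-1}$ for $u\le1$. Define
$$A=\big\{2t\le|x_d|\le1/2,\ \mathrm{dist}(x',K)\le|x_d|\big\}\cup\big\{|x_d|\le t/4,\ \mathrm{dist}(x',K)\le t\big\}.$$
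The volume of $A$ is $\asymp1$. Since $t/h\to0$, the second part of $A$ is the union of the $m$ congruent sets $D_j$. This gives (\ref{geom}). On $A$ we have $|g_\sigma(x)|\ge\max(|x_d|/2,\,3t/4)$. Together with (\ref{geom}), this implies (MA).

We check that $A$ is regular, uniformly in $t$. If a convex set has diameter at most $D$ and contains a ball of radius $a$, then its intersection with any ball of radius $u\le D$ centred in it contains a ball of radius $au/D$. A point of the first part of $A$ lies in a truncated cone $\{2t\le\pm x_d\le1/2,\ \|x'-z\|\le|x_d|\}\subset A$ with $z\in K$. There we can take $D=2$ and $a=1/10$. A point $x$ of the second part lies in a cylinder $\{|x_d|\le t/4,\ \|x'-z\|\le t\}\subset A$, where we can take $D=8t$ and $a=t/4$. For $u>8t$, the ball of radius $u$ around $x$ contains the ball of radius $u/2$ around $(z,2t)$, which is a point of the first part. Thus $P_\sigma\in\PS$.

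\smallskip
{\it Application of Theorem \ref{th:general}.} For a decision rule $f$, put $\hat\sigma_j=1$ if $f=1$ on at least half of $D_j$, and $\hat\sigma_j=-1$ otherwise. On $D_j$ the function $g_\sigma$ has sign $\sigma_j$ and modulus at least $3t/4$. So each $j$ with $\hat\sigma_j\ne\sigma_j$ contributes at least $ct^{1+\alpha}/m$ to $\cE_{P_\sigma}(f)$. Hence there is $c_1>0$ such that, for $\ve\le c_1t^{1+\alpha}$, the relation $f\in\cG_\sigma$ implies that $\hat\sigma$ and $\sigma$ differ in at most $m/4$ places.

If $\alpha<d$, Hoeffding's inequality allows us to take $H=m/8$. If $\alpha=d$, then $m=1$, we take $H=\log2$, and the two normalizing constants are equal by symmetry. In both cases
$$H\asymp t^{-(d-\alpha)/\beta},\qquad v\le Ct^2(w\wedge h)^\alpha .$$

For (i), take $\tau=0$, $\ve=c_1t^{1+\alpha}$, $u=t^{1/s^*}$ and $w=(t/u)^\alpha$. Since $0<\alpha(1-1/s^*)<1$, we have $2t\le w\le1/4$ for small $t$. If $s^*=1+1/\alpha$ then $w=u$, and if $s^*=\beta$ then $h\asymp u$. So both $v$ and $t\ve/w$ are at most $Ct^2u^\alpha$. Condition (\ref{cond}) therefore holds if $t$ is defined by
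$$n\,t^{2+(d-\alpha)/\beta+\alpha/s^*}=c_2$$
with $c_2$ small, and then $\ve\asymp\psi_n(s^*)$. If $\alpha<d$, then $H$ grows as a power of $n$, and $\pi\to0$ by Theorem \ref{th:general}(i). If $\alpha=d$, then $\pi\le2/3$ by Theorem \ref{th:general}(ii). In both cases the maximal risk is at least $\ve/3$.

For (ii), choose $\gamma>0$ such that $H\ge n^{2\gamma}$ for large $n$. The distributions $P_\sigma$ do not depend on the rule, and (\ref{cond}) remains true for smaller sample sizes. So the probability that at least one of the ERM rules has excess risk at most $\ve$, averaged over $\sigma$, is at most $40n\exp(n^\gamma-H/4)\to0$.

For (iii), take $\tau=\theta\ve$ and $w=t\max(2,1000/\theta)$. The second condition in (\ref{cond}) then holds for every $\ve$. The first holds if $nt^{2+(d-\alpha)/\beta+\alpha}$ equals a small constant depending on $\theta$. Then $t^{1+\alpha}$ is of order $\psi_n(1)$, and $\pi\le2/3$ for all $\ve\le c_1t^{1+\alpha}$. \qed

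\subsection{Proof of Theorem \ref{th:hard}}\label{sec:pfhard}

For $s\in[0,3/2]$ let $P_s$ be the distribution under which $X$ is uniform on
$$A_s=\big([s-1,s-1/2]\cup[s+1/2,s+1]\big)\times[0,1]^{d-1}$$
and $Y=\one_{\{x_1>s\}}(X)$. For $s'=s+1/(2n)\le3/2$ define $P_{s,s'}$ in the same way, with $X$ uniform on $A_s\cup A_{s'}$. In both cases we may take for $\eta$ a translate of a fixed smooth function of $x_1$, equal to $0$ for $x_1\le s-1/4$ and to $1$ for $x_1\ge s+1/4$. So all these distributions belong to $\mathcal P$ when $L$ is large. Their Bayes risk is zero. Write $R_s=R_{P_s}$. The box $[1/2,1]\times[0,1]^{d-1}$ has opposite labels under $P_0$ and $P_{3/2}$. Hence
\begin{equation}\label{ends}
R_0(f)+R_{3/2}(f)\ge1/2\qquad\text{for every }f .
\end{equation}

{\it General rules.} Let $\ve$ be the maximal risk of the rule. Put $P'=P_{s,s'}$, and let $P$ be either $P_s$ or $P_{s'}$. Then $P$ is $P'$ conditioned on the support of $P$, and $P\le(1+1/n)P'$. Draw a sample $S'$ from $P'$, and let $T'$ consist of its points outside the support of $P$. Replace them by independent points with law $P$, forming $T$. The resulting sample $S$ has law $P^{\otimes n}$ and is independent of $T'$. Since $P^{\otimes n}\le e\,P'^{\otimes n}$,
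$$\E N_{T'}(\hf_S)\le n\,\E R_{P'}(\hf_S)\le en\ve,\qquad\E N_T(\hf_{S'})\le n\,\E R_P(\hf_{S'})\le2n\ve .$$
By Lemma \ref{lem:ex}, $\PP(\hf_S\ne\hf_{S'})\le5n\ve$. We can pass from $P_0$ to $P_{3/2}$ by $6n$ such comparisons. So the laws of the output under $P_0$ and under $P_{3/2}$ are within $30n^2\ve$ in total variation. Now (\ref{ends}) gives $1/2\le2\ve+30n^2\ve$, whence $\ve\ge1/(64n^2)$.

\smallskip
{\it Non-randomized rules.} Let $\cF_0=\{f\in\cF:\min_sR_s(f)\le1/n\}$. If this set is empty there is nothing to prove. We have $|R_s(f)-R_{s'}(f)|\le2|s-s'|$ for all $s,s'$, and $\max_sR_s(f)\ge1/4$ by (\ref{ends}). Hence for each $f\in\cF_0$ there is $s(f)$ with $R_{s(f)}(f)=1/n$.

Suppose that the penalty attains its infimum on $\cF_0$. Let $f_0$ be the first element at which it does, and take $s=s(f_0)$. Under $P_s$, the rule $f_0$ makes no error on $S$ with probability $(1-1/n)^n\ge1/4$. On this event either $\hf_S=f_0$ or $\hf_S\notin\cF_0$. In both cases $R_s(\hf_S)\ge1/n$.

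If the infimum is not attained, choose $f_k\in\cF_0$ with $\pen(f_k)\to\inf_{\cF_0}\pen$ and $s(f_k)\to s$. Then $R_s(f_k)\to1/n$. By the reverse Fatou lemma, under $P_s$ infinitely many $f_k$ make no error on $S$ with probability at least $1/4$. On this event $\pen(\hf_S)\le\inf_{\cF_0}\pen$. So $\hf_S\notin\cF_0$, and $R_s(\hf_S)>1/n$. \qed

\subsection{Proof of Theorem \ref{th:upper}}\label{sec:pfupper}

We first prove (i). We may assume that $n$ is large. Put $s=\beta\wedge2$ and
$$t=\Big(\frac{\log n}n\Big)^{\frac1{2+(d-1)/\beta+1/s}},\qquad h=\frac1{\lceil t^{-1/\beta}\rceil},\qquad w=t^{1/s},\qquad q=\frac{t^2}{w^2}.$$
We have to bound the risk by $Ct^2$. Note that $t^2\ge1/n$, $q\to0$, and
\begin{equation}\label{scales}
t\le w\le Ch,\qquad w^2\le t,\qquad nh^{d-1}w\asymp t^{-2}\log n .
\end{equation}
Let $W=\kappa w$, where $\kappa$ is a large constant chosen below.

\medskip
{\it Preliminaries.} For $P\in\PF$ and $x\in\cD$, the Taylor polynomial $\eta_x$ is bounded on $\cD$ by $1+Ld^{\beta/2}$. So the derivatives of $\eta$ up to order $l$ are uniformly bounded on $\cD$. The set $\{\eta=1/2\}\cap\cD$ is the graph of a Lipschitz function $b:[0,1]^{d-1}\to[-1/4,1/4]$, and
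\begin{equation}\label{trans}
|2\eta(x)-1|\asymp|x_d-b(x')|\qquad\text{on }\cD .
\end{equation}

Divide $\cD$ into {\it columns} $(z+[0,h]^{d-1})\times[-1/2,1/2]$. In a given column put $u'=(x'-z)/h$ and $x_0=(z,b(z))$. There $b$ is within $Ct$ of a polynomial of degree at most $l$. Indeed, by the implicit function theorem, the set $\{\eta_{x_0}=1/2\}$ is, in a neighbourhood of $x_0$ of fixed size, the graph of a function with bounded derivatives up to order $l+1$. By (\ref{trans}) this function is within $Ch^\beta$ of $b$ on the base of the column, and we can take its Taylor polynomial.

Let $\cN$ be a $t$-net, for the uniform norm, of the polynomials of degree at most $l$ that map $[0,1]^{d-1}$ into $[-3/8,3/8]$. We can take $|\cN|\le n^C$. In each column some $p^*\in\cN$ satisfies $|p^*(u')-b(x')|\le Ct$.

Divide the columns further into {\it cells}, which are cubes of side $hn^{-5}$. Let $\bar x$ be the centre of the cell containing $x$. The class $\cF$ consists of all rules that are constant on cells and vanish outside $\cD$. For $p\in\cN$, let $f_p$ assign the label $1$ to those cells of the column whose centre satisfies $x_d\ge p(u')$, and the label $0$ to the others. Given $p$, we use the coordinates $u=(u',u_d)$ with
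$$u_d=\frac{x_d-p(u')}W-1 .$$
For a cell $a$, let $u(a)$ be the coordinates of its centre. The {\it slab} is the union of the cells with $0<u_d(a)<1$.

\medskip
{\it The penalty.} Give each cell independently the colour $*$ with probability $q$, and each of the colours $0,1$ with probability $(1-q)/2$. For every column, every $p\in\cN$ and every multi-index $\gamma$ with $|\gamma|\le2l^2$, let $\Pi_\gamma$ be the law of a random set of slab cells of colour $1$ that contains each such cell $a$ independently with probability $1-\exp(-q\,u(a)^\gamma)\le q$. Give each set $U$ of these cells an independent exponential {\it mark} $\Gamma_\gamma(U)$ with rate $\Pi_\gamma(U)$. Colours and marks are independent of the sample.

A {\it description} of a labeling of a column has four entries.
\begin{enumerate}
\item A polynomial $p\in\cN$ and a set $E_1$ of cells of colour $*$. The cells of this colour are labeled by $f_p$, with the labels reversed on $E_1$. The values of this entry are ordered by $|E_1|$. The polynomial $p$ determines the slab.
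\item A set $E_2$ of slab cells of colour $0$. These are labeled $0$, and the other slab cells of colour $0$ are labeled $1$. The order is by $|E_2|$.
\item Sets $U_\gamma$, $|\gamma|\le2l^2$, and $E_3$ of slab cells of colour $1$. Their union is labeled $0$, and the other slab cells of colour $1$ are labeled $1$. The order is lexicographic in the marks $\Gamma_\gamma(U_\gamma)$, and then by $|E_3|$.
\item A set $E_4$ of the remaining cells. The remaining cells are labeled by the rule $\tilde f$ defined next, with the labels reversed on $E_4$. The order is by $|E_4|$.
\end{enumerate}
Ties are broken in a fixed way. The rule $\tilde f$ is a function of the first three entries. Put $n_2=nh^{d-1}W(1-q)/2$ and
$$\hat m_{\gamma,0}=\frac1{n_2}\sum_{a\in E_2}u(a)^\gamma,\qquad\hat m_{\gamma,1}=\frac{\log\Gamma_\gamma(U_\gamma)}{q\,n_2}.$$
For $|\gamma|,|\gamma'|\le l^2$ let $\hat G_{\gamma,\gamma'}=\hat m_{\gamma+\gamma',0}+\hat m_{\gamma+\gamma',1}$ and $\hat V_\gamma=\hat m_{\gamma,1}$. Let $\hat\vartheta=\hat G^{-1}\hat V$, or $\hat\vartheta=0$ if $\hat G$ is singular. On a cell $a$, the rule $\tilde f$ equals $1$ if $u_d(a)\ge0$ and $0$ if $u_d(a)\le-2$. Otherwise it equals $1$ if and only if $\sum_\gamma\hat\vartheta_\gamma u(a)^\gamma\ge1/2$.

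A description of $f\in\cF$ lists these entries for all columns. Order the descriptions lexicographically. Let $\pen(f)$ be the rank of the first description of $f$, divided by one plus the total number of descriptions. Then $0<\pen<1$, and the penalty does not depend on the sample.

\medskip
{\it The minimizer.} With probability at least $1-Cn^{-3}$ the points $X_i$ lie in distinct cells, and we work on this event. Some rule then makes no error, so $\hf_S$ is given by the first description without errors. The entries label disjoint sets of cells, and each entry can produce every labeling of its set. Hence this description is found entry by entry, taking each time the first value without errors. It has the following properties.
\begin{itemize}
\item The polynomial $\hat p$ minimizes the number of errors of $f_p$ on the sample points in the cells of colour $*$ of the column.
\item The set $E_2$ consists of the slab cells of colour $0$ that contain a sample point with label $0$.
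\item The set $U_\gamma$ has the smallest mark among the sets that contain no sample point with label $1$.
\item Every cell of $E_1,\dots,E_4$ contains a sample point.
\end{itemize}
We may suppose that, on this event, the colours of the cells of $X_1,\dots,X_n$ are given by i.i.d.\ variables $\zeta_1,\dots,\zeta_n$ independent of the sample. Bernstein's inequality will be applied to the i.i.d.\ triples $(X_i,Y_i,\zeta_i)$.

\medskip
{\it The first entry.} Fix a column and $p\in\cN$. The set $\{f_p\ne f^*\}$ meets each vertical line in an interval with one end at $b(x')$ and length $|p(u')-b(x')|+O(n^{-5})$. Let $\delta_p$ be the $L_2(du')$ norm of this length. Consider the variable
$$\one_{\{\zeta_i=*,\ X_i\in\text{column}\}}\big(\one_{\{f_p(X_i)\ne Y_i\}}-\one_{\{f^*(X_i)\ne Y_i\}}\big).$$
By (\ref{trans}) its mean is $\asymp qh^{d-1}\delta_p^2$, and its second moment is at most $Cqh^{d-1}\delta_p$. By (\ref{scales}), $n_1=nqh^{d-1}\asymp w^{-3}\log n$. We apply Bernstein's inequality and a union bound over all columns and all $p$. With probability at least $1-1/n$, the sum of these variables, divided by $n_1$, is always within $C(\sqrt{\delta_pw^3}+w^3)$ of its mean. Comparing $\hat p$ with $p^*$ and using $\delta_{p^*}\le Ct\le Cw$, we get
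$$\delta_{\hat p}^2\le C\big(w^2+\sqrt{\delta_{\hat p}w^3}\big).$$
Hence $\delta_{\hat p}\le Cw$, and the $L_2$ norm of $\hat p-p^*$ is at most $Cw$. All norms on polynomials of degree at most $l$ are equivalent. We can therefore fix $\kappa$ so that, in every column,
\begin{equation}\label{pilot}
\sup|\hat p(u')-b(x')|\le W/2 .
\end{equation}
In particular the slab lies above the boundary, at vertical distance at most $3W$ from it.

\medskip
{\it The second and third entries.} For a fixed $p$, for $y\in\{0,1\}$ and $|\gamma|\le2l^2$, put
$$m_{\gamma,y}=\frac{\E\big[u(\bar X)^\gamma\one_{\{X\in\text{slab},\,Y=y\}}\big]}{h^{d-1}W},\qquad
\Xi_{\gamma,y}=\sum_{i=1}^nu(\bar X_i)^\gamma\one_{\{X_i\in\text{slab},\,Y_i=\zeta_i=y\}} .$$
Then $\E\,\Xi_{\gamma,y}=n_2m_{\gamma,y}$, $m_{\gamma,y}\le C$ and $n_2\asymp t^{-2}\log n$. By Bernstein's inequality, with probability at least $1-1/n$,
$$|\Xi_{\gamma,y}/n_2-m_{\gamma,y}|\le Ct$$
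for all columns and all $p,\gamma,y$. From now on $p=\hat p$. We have $\hat m_{\gamma,0}=\Xi_{\gamma,0}/n_2$.

Condition on the sample and the colours, which determine $\hat p$. The sets that contain no sample point with label $1$ have total $\Pi_\gamma$-probability $\exp(-q\,\Xi_{\gamma,1})$. Their smallest mark is exponential with this rate. Thus
$$\log\Gamma_\gamma(U_\gamma)=q\,\Xi_{\gamma,1}+\log\xi_\gamma ,$$
where $\xi_\gamma$ is standard exponential. With probability at least $1-1/n$ we have $|\log\xi_\gamma|\le C\log n$ for all columns and all $\gamma$. The resulting error in $\hat m_{\gamma,1}$ is at most
\begin{equation}\label{count}
\frac{C\log n}{q\,n_2}\le Cw^2\le Ct .
\end{equation}
Altogether, $|\hat m_{\gamma,y}-m_{\gamma,y}|\le Ct$. Moreover, the conditional law of $U_\gamma$ is $\Pi_\gamma$ conditioned to avoid the cells containing a point with label $1$. So each cell belongs to $U_\gamma$ with conditional probability at most $q$.

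\medskip
{\it The fourth entry.} Define $G$ and $V$ from the $m_{\gamma,y}$ as $\hat G$ and $\hat V$ were defined from the $\hat m_{\gamma,y}$. The density of $X$ is at least $1/2$. So $G$ dominates one half of a Riemann sum, with mesh tending to zero, for the Gram matrix of the monomials $u^\gamma$ on $[0,1]^d$. Hence its eigenvalues are at least $c$.

In the coordinates $u$, the Taylor polynomial $\eta_{x_0}$ is a polynomial $\sum_\gamma\vartheta_\gamma u^\gamma$ of degree at most $l^2$. By (\ref{scales}) and (\ref{pilot}), the points of the column with $|u_d|\le2$ are within $Ch$ of $x_0$. So $|\eta-\eta_{x_0}|\le Ct$ at these points. It follows that $\|\vartheta\|\le C$ and $\|V-G\vartheta\|\le Ct$. Since $\hat G-G$ and $\hat V-V$ are $O(t)$, we obtain $\|\hat\vartheta-\vartheta\|\le Ct$. By (\ref{trans}) and (\ref{pilot}), $\tilde f$ differs from $f^*$ only where $|x_d-b(x')|\le Ct$.

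\medskip
{\it The risk.} Outside an event of probability at most $C/n$, the rule $\hf_S$ differs from $f^*$ only on three sets. The first is the union of the cells that contain sample points, whose volume is at most $n^{-4}$. The second is $\{|x_d-b(x')|\le Ct\}$, which contributes at most $Ct^2$ to the excess risk. The third consists of the points with $|x_d-b(x')|\le3W$ whose cell has colour $*$ or belongs to some $U_\gamma$. A given point is of this kind with probability at most $Cq$. By (\ref{trans}), the expected contribution of the third set is at most $CqW^2\le Ct^2$. This proves (i).

For (ii), take $s=\beta$ and omit the sets $U_\gamma$. For each $p$ the sum $m_{\gamma,0}+m_{\gamma,1}$ depends only on $P_X$. Define $\hat m_{\gamma,1}$ as this sum minus $\hat m_{\gamma,0}$. The inequality $w^2\le t$ was used only in (\ref{count}), which is no longer needed. The rest of the proof is unchanged. \qed

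\end{document}
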